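\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dist}{\operatorname{dist}}

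\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Classification of generalized gauge actions]{Classification of generalized gauge actions without amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify generalized gauge actions on the Cuntz--Pimsner algebras of $\rC^*$-correspondences of infinite multiplicity, up to cocycle conjugacy relative to the coefficient algebra. The complete invariant is the weak equivalence class of the sum of the tensor powers. The group may be any second countable locally compact group, and the coefficient algebra any separable $\rC^*$-algebra. We then determine which quasi-free actions on $\O_\infty$ are strongly self-absorbing, and classify those by an ideal of the full group $\rC^*$-algebra. For amenable self-conjugate representations, they are exactly the actions that satisfy the full Hao--Ng isomorphism. We also show that every separable unital purely infinite simple $\rC^*$-algebra absorbs $\O_\infty$ freely.
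\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

A unitary representation of a locally compact group $G$ induces a quasi-free action on a Cuntz algebra. More generally, an action of $G$ on a $\rC^*$-correspondence $X$ induces a generalized gauge action on the Cuntz--Pimsner algebra $\O_X$. These actions are specified by linear data, and one would like to know how much of that data the $\rC^*$-dynamical system remembers. In its sharpest form, this is the problem of classifying the actions up to cocycle conjugacy. A related problem, which goes back to Hao and Ng \cite{HN}, asks whether the crossed product $\O_X\rtimes G$ is canonically isomorphic to $\O_{X\rtimes G}$.

Dor-On and Thompson \cite{DT} recently showed that the latter isomorphism fails for full crossed products (see also \cite{MS}). Their first counterexample is the quasi-free action on $\O_\infty$ associated with $1_G\oplus\lambda$, for a non-amenable countable group $G$. They motivate their work by the classification of quasi-free actions, and ask how the interplay between linear and $\rC^*$-algebraic dynamics extends to wider classes of systems.

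The known classification results rest on amenability. Goldstein and Izumi \cite{GI} proved that all faithful quasi-free actions of a finite group on $\O_\infty$ are conjugate. Izumi \cite{Izu} conjectured uniqueness up to cocycle conjugacy for countable amenable groups, and Gabe and Szab\'o derived this from their dynamical Kirchberg--Phillips theorem \cite{GS}. Quasi-free flows on $\O_\infty$ with the Rokhlin property are unique as well \cite{BKR,SzFlow}. The theorem of Gabe and Szab\'o concerns amenable, isometrically shift-absorbing actions on simple nuclear algebras, and its invariant is equivariant $KK$-theory. A quasi-free action of a non-amenable group on $\O_\infty$ fixes the vacuum state, so it is never amenable. Moreover, every such action is $KK^G$-equivalent to $\bC$ \cite{Pim}, so a different invariant is needed.

In this paper, we show that this invariant is weak containment. We say that $X$ has \emph{infinite multiplicity} if it is equivariantly isomorphic to a countably infinite direct sum of copies of itself. In that case, there is a canonical conditional expectation $\bE$ from $\O_X$ onto the coefficient algebra. We write $X^+=\bigoplus_{n\geq1}X^{\otimes n}$. Weak equivalence of equivariant correspondences is the direct analogue of Fell's notion for group representations, and is defined in Subsection \ref{ss:corr}.

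\begin{theoremx}\label{tx:main}
Let a second countable locally compact group $G$ act on a separable $\rC^*$-algebra $\A$, and let $X$ and $Y$ be separable $G$-correspondences over $\A$ of infinite multiplicity. Then, the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $X^+$ and $Y^+$ are weakly equivalent.
\item There are cocycle conjugacies $(\Phi_n,w^{(n)}):\O_X\to\O_Y$ such that $\Phi_n(a)\to a$ for $a\in\A$, $\|\bE\circ\Phi_n-\bE\|\to0$, and $w^{(n)}_g\to1$ uniformly on compact subsets of $G$.
\end{enumerate}
\end{theoremx}

The theorem requires no amenability, nuclearity, exactness or simplicity. For the trivial group, the closest earlier results concern nuclear algebras. They include the invariance of amplified graph algebras under transitive closure \cite{ERS}, and the applications of Kirchberg's classification theory to Cuntz--Pimsner algebras in \cite{Kum,HK}.

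When $\A=\bC$, we can drop the side conditions in (ii) and weaken the multiplicity assumption. Let $U$ be a unitary representation of $G$ on a separable infinite-dimensional Hilbert space $H$, with quasi-free action $\gamma^U$ on $\O_\infty$. The representation $U^+$ acts on $H\otimes\F_H$, where $\F_H$ is the Fock space, and we define
\[
\J_U=\{a\in\rC^*(G): U^+(a)\in\K(H)\otimes\bB(\F_H)\}.
\]
For abelian groups, closely related subsets of the dual group appear in Katsura's work on crossed products of $\O_\infty$ \cite{KatInf}.

\begin{theoremx}\label{tx:qf}
Let $U$ and $V$ be unitary representations of a second countable locally compact group $G$ on separable infinite-dimensional Hilbert spaces.
\begin{enumerate}[{\rm (i)}]
\item The ideal $\J_U$ is a cocycle conjugacy invariant of $\gamma^U$.
\item The action $\gamma^U$ is strongly self-absorbing if and only if $U(\J_U)=0$, and then $\J_U=\ker U^+$. This holds whenever $U$ has no irreducible subrepresentation of finite multiplicity.
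\item If $\gamma^U$ and $\gamma^V$ are strongly self-absorbing, then they are cocycle conjugate if and only if $\J_U=\J_V$. A proper closed ideal occurs in this way if and only if the representations that vanish on it are closed under tensor products.
\end{enumerate}
\end{theoremx}

This contains Izumi's conjecture, with a proof that uses no $KK$-theory (Example \ref{e:amenable}). The ideal $\J_U$ is a relative of Katsura's ideal for the crossed product correspondence. This lets us interpret the counterexample of Dor-On and Thompson as a failure of regularity of the action.

\begin{theoremx}\label{tx:HN}
If $\gamma^U$ is strongly self-absorbing, then the canonical map $\O_H\rtimes G\to\O_{H\rtimes G}$ is an isomorphism. If $U\cong\ol U$ and $U\otimes\ol U$ weakly contains the trivial representation, then the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item The canonical map $\O_H\rtimes G\to\O_{H\rtimes G}$ is an isomorphism.
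\item $\gamma^U$ is strongly self-absorbing.
\item $\gamma^U$ is cocycle conjugate to $\gamma^U\otimes\id_\Z$, where $\Z$ is the Jiang--Su algebra.
\end{enumerate}
\end{theoremx}

The condition on $U\otimes\ol U$ says that $U$ is amenable in the sense of Bekka \cite{Bek}. Our last result involves no group. Kirchberg's theorem that $\B\cong\B\otimes\O_\infty$ for separable purely infinite simple $\B$ requires nuclearity \cite{KP}. Its free analogue does not. An ultrapower form of free absorption, namely selflessness, was established for these algebras by Ozawa \cite{Oza}.

\begin{theoremx}\label{tx:free}
Let $\B$ be a separable unital purely infinite simple $\rC^*$-algebra. Then $\B\cong\O_{H\otimes\B}$ for every unital representation of $\B$ on a separable Hilbert space $H$. In particular, $\B$ is isomorphic to the reduced free product $(\B,\phi)*(\O_\infty,\omega)$, where $\phi$ is any state and $\omega$ is the vacuum state.
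\end{theoremx}

All four theorems depend on Theorem \ref{t:flip}, which says that the flip of two equal summands of even multiplicity is approximately implemented by approximately invariant unitaries. The prototypes are the uniqueness theorems of R\o rdam \cite{Ror} and of Lin and Phillips \cite{LP}, which rely on the Rokhlin property of the shift. That property was obtained in \cite{BKRS} from the anticommutation relations, and we borrow this idea. The new difficulty is that a correspondence need not have any almost invariant, almost central compact projections. We use a nested chain of positive contractions instead, and evaluate a continuous path of unitaries along the chain.

Our results have two limitations. For general $\A$, the classification is relative to $\A$. Also, we do not classify the quasi-free actions on $\O_n$ for finite $n$, or those on $\O_\infty$ with $U(\J_U)\neq0$.

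The paper is organized as follows. Section \ref{s:prelim} contains background on dynamical systems and correspondences. In Section \ref{s:flip}, we prove that the flip is approximately inner. In Section \ref{s:class}, we deduce an absorption theorem, followed by Theorems \ref{tx:main} and \ref{tx:free}. Section \ref{s:qf} treats quasi-free actions, and contains the proofs of Theorems \ref{tx:qf} and \ref{tx:HN} together with examples.

\section{Preliminaries}\label{s:prelim}

\subsection{Dynamical systems and sequence algebras}\label{ss:dyn}

Throughout, $G$ is a second countable locally compact group. A \emph{$G$-algebra} is a $\rC^*$-algebra $\B$ with a point-norm continuous action of $G$, and $\widetilde\B$ is its minimal unitization. A \emph{cocycle conjugacy} $(\Phi,w):(\B,\beta)\to(\cC,\gamma)$ consists of a $*$-isomorphism $\Phi$ and a norm-continuous family of unitaries $w_g\in\widetilde\cC$ such that
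\[
w_{gh}=w_g\gamma_g(w_h)\qquad\text{and}\qquad\Phi\circ\beta_g=\Ad(w_g)\circ\gamma_g\circ\Phi.
\]
We then write $\beta\simeq\gamma$. For equivariant $*$-homomorphisms $\phi,\psi:\B\to\cC$ with $\B$ separable, we write $\phi\approx_G\psi$ if there are unitaries $u_n\in\widetilde\cC$ such that $\Ad(u_n)\circ\phi\to\psi$ pointwise and $\gamma_g(u_n)-u_n\to0$ locally uniformly in $g$.

Consider the bounded sequences $(b_k)$ in $\B$ for which the maps $g\mapsto\beta_g(b_k)$ are equicontinuous. Modulo null sequences, they form a $G$-algebra $\B_\infty$ that contains $\B$. Unitaries in $(\widetilde\B)_\infty$ lift to sequences of unitaries. Suppose that finitely many elements of $\B_\infty$ and their translates by $g$ satisfy finitely many strict norm inequalities, for all $g$ in a compact set. By equicontinuity, the $k$-th terms of representing sequences satisfy the same inequalities for all large $k$. We refer to this as \emph{descending} to $\B$.

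For unital $\B$, we put $\rF(\B)=\B_\infty\cap\B'$. Inner automorphisms act trivially on $\rF(\B)$, so a cocycle conjugacy induces an equivariant isomorphism of these algebras. An action on a separable unital $\rC^*$-algebra $\D$ is \emph{strongly self-absorbing} if the two factor embeddings $\D\to\D\otimes\D$ are $\approx_G$-equivalent and there is a unital equivariant $*$-homomorphism $\D\to\rF(\D)$. This is Szab\'o's characterization \cite[Theorem 4.6]{SzSSA}. The property is called semi-strongly self-absorbing there, and we follow the later terminology of \cite{SzCat}.

We will use the equivariant form of Elliott's one-sided intertwining argument \cite[Lemma 2.1]{SzSSA}. We recall the proof in order to add the last assertion.

\begin{lemma}\label{l:intertwine}
Let $\B$ be an invariant $\rC^*$-subalgebra of a separable $G$-algebra $(\cC,\gamma)$. Suppose that, for all finite sets $S\subset\B$ and $S'\subset\cC$, compact $K\subset G$ and $\eps>0$, there is a unitary $u\in\widetilde\cC$ with
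\[
\|[u,b]\|<\eps,\quad\dist(u^*cu,\B)<\eps,\quad\|\gamma_g(u)-u\|<\eps\qquad(b\in S,\ c\in S',\ g\in K).
\]
Then, there are cocycle conjugacies $(\Phi_n,w^{(n)}):\B\to\cC$ such that $\Phi_n(b)\to b$ for $b\in\B$ and $w_g^{(n)}\to1$ locally uniformly. If $\bE$ is a bounded linear map on $\cC$ and $u$ can always be chosen with $\|\bE\circ\Ad(u)-\bE\|<\eps$, then we can arrange that $\|\bE\circ\Phi_n-\bE|_\B\|\to0$.
\end{lemma}

\begin{proof}
Take dense sequences $(b_j)$ in $\B$ and $(c_j)$ in $\cC$, and increasing compact sets $K_n$ whose interiors cover $G$. Inductively, choose unitaries $u_n$ and elements $b_{j,n}\in\B$ such that $v_n=u_1\cdots u_n$ satisfies $\|v_n^*c_jv_n-b_{j,n}\|<2^{-n}$ for $j\leq n$. We also require that, up to an error of $2^{-n}$, the unitary $u_n$ is $K_n$-invariant, commutes with $b_j$ and $b_{j,m}$ for $j\leq m<n$, and preserves $\bE$ when this is assumed possible.

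The limits $\Phi(b)=\lim v_nbv_n^*$ and $w_g=\lim v_n\gamma_g(v_n)^*$ exist, the latter locally uniformly. The isometric map $\Phi$ is surjective, as $\|\Phi(b_{j,n})-c_j\|\leq2^{1-n}$. Thus $(\Phi,w)$ is a cocycle conjugacy. Now take $\Phi_n=\Ad(v_n^*)\circ\Phi$ and $w^{(n)}_g=v_n^*w_g\gamma_g(v_n)$.
\end{proof}

\subsection{Equivariant correspondences and weak containment}\label{ss:corr}

Let $(\A,\alpha)$ be a separable $G$-algebra. A \emph{$G$-correspondence} over $\A$ is a separable non-degenerate $\rC^*$-correspondence $X$ with a point-norm continuous linear action, also denoted by $\alpha$, such that
\[
\alpha_g(axb)=\alpha_g(a)\alpha_g(x)\alpha_g(b)\qquad\text{and}\qquad\langle\alpha_g(x),\alpha_g(y)\rangle=\alpha_g(\langle x,y\rangle).
\]
Inner products are linear in the second variable. We write $\ell^2(X)$ for the direct sum of countably infinitely many copies of $X$. By \cite[Lemma 1.4]{Kas}, the algebra $\K(X)$ has an approximate unit of positive contractions that asymptotically commutes with the left action and is asymptotically invariant, locally uniformly on $G$. After a small perturbation, its members are finite sums of operators $\theta_{x,x}$, where $\theta_{x,y}(z)=x\langle y,z\rangle$.

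Let $\B$ be a $G$-algebra that contains $\A$ equivariantly. By a \emph{representation} of $X$ in $\B$, we always mean an equivariant $\A$-bimodule map $t:X\to\B$ with $t(x)^*t(y)=\langle x,y\rangle$. Two representations $t$ and $t'$ are \emph{orthogonal} if $t(x)^*t'(x')=0$ for all $x$ and $x'$. They then combine to a representation of the direct sum.

The Toeplitz algebra $\T_X$ is generated by $\A$ and the creation operators $s(x)$ on the Fock correspondence $\F_X=\A\oplus X^+$. It carries the generalized gauge action $\gamma$, and every representation of $X$ in $\B$ extends to an equivariant $*$-homomorphism $\T_X\to\B$. The elements $s(\xi)s(\eta)^*$, with $\xi\in X^{\otimes m}$, $\eta\in X^{\otimes n}$ and $m,n\geq0$, span a dense subspace. The compression $\bE:\T_X\to\A$ to the summand $\A\subset\F_X$ annihilates them unless $m=n=0$. We have $\T_X\subset\T_{X\oplus Y}$, and
\begin{equation}\label{eq:free}
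s(y)^*b\,s(y')=\langle y,\bE(b)y'\rangle\qquad(b\in\T_X,\ y,y'\in Y).
\end{equation}
If $\varphi_X$ is the left action, then Katsura's ideal is $J_X=\varphi_X^{-1}(\K(X))\cap(\ker\varphi_X)^\perp$. The quotient map $\T_X\to\O_X$ is injective exactly when $J_X=0$. This holds when $X$ has infinite multiplicity, since $\varphi_X(\A)$ then contains no non-zero compact operator. We refer to \cite{Kat,Pim} for these facts.

We say that $Y$ is \emph{weakly contained} in $X$, and write $Y\prec X$, if for all $y_1,\ldots,y_p\in Y$ there are sequences $(x_{i,k})_k$ in $\ell^2(X)$ such that
\[
\langle x_{i,k},a\alpha_g(x_{j,k})\rangle\longrightarrow\langle y_i,a\alpha_g(y_j)\rangle\qquad(a\in\widetilde\A,\ 1\leq i,j\leq p)
\]
in norm, locally uniformly in $g$. \emph{Weak equivalence} is weak containment in both directions. For $\A=\bC$, these are the usual notions for unitary representations. Similarly, we say that sequences $(t_{i,k})_k$ in $(\B,\beta)$ \emph{model} a family $(y_i)$ in $Y$ if
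\[
t_{i,k}^*\,a\,\beta_g(t_{j,k})\longrightarrow\langle y_i,a\alpha_g(y_j)\rangle
\]
in the same sense. The family \emph{generates} $Y$ if the vectors $a\alpha_g(y_i)b$, with $a,b\in\widetilde\A$, span a dense subspace.

\begin{lemma}\label{l:model}
If the sequences $(t_{i,k})_k$ model a generating family $(y_i)$, then there is a representation $t:Y\to\B_\infty$ for which $(t_{i,k})_k$ represents $t(y_i)$.
\end{lemma}

\begin{proof}
We have $\|t_{i,k}\|\to\|y_i\|$, and $\|\beta_g(t_{i,k})-t_{i,k}\|\to\|\alpha_g(y_i)-y_i\|$ locally uniformly. So the sequences define elements $t_i\in\B_\infty$. The assignment $a\alpha_g(y_i)b\mapsto a\beta_g(t_i)b$ preserves inner products, and therefore extends to a representation.
\end{proof}

By a diagonal argument, it is enough to model each finite part of a countable generating family.

\section{Approximate innerness of the flip}\label{s:flip}

The purpose of this section is to prove the following theorem.

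\begin{theorem}\label{t:flip}
Let $X$ and $Y_0$ be $G$-correspondences over $\A$, and let $Y=Y_0\oplus Y_0$. If $\chi$ is the automorphism of $\T_{X\oplus Y\oplus Y}$ that exchanges the two copies of $Y$, then $\id\approx_G\chi$. The implementing unitaries can be chosen with $\bE(u)=1$.
\end{theorem}

We write $Y\oplus Y=Y_0\otimes\bC^4$, so that the flip is given by a self-adjoint unitary $R\in\bM_4$ of trace zero. We use four copies of $Y_0$ in order to have $\det R=1$. Regard the algebras $\bM_4^{\otimes n}$ as an increasing sequence via $x\mapsto x\otimes1$, and let $\sigma(x)=1\otimes x$ be the shift.

On words of length $n$, the flip acts by $R^{\otimes n}$. These unitaries solve the recursion $z_{n+1}=R\sigma(z_n)$, but involve more and more tensor factors. We first find an approximate solution that is eventually constant and depends on a continuous parameter.

\begin{lemma}\label{l:path}
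For every $\eps>0$, there are $N\in\bN$ and a continuous path of unitaries $(z_r)_{r\geq0}$ such that $z_0=1$, $z_r\in\bM_4^{\otimes n}$ whenever $r\leq n$, $z_r=z_N$ whenever $r\geq N$, and
\[
\|z_{r+1}-R\sigma(z_r)\|\leq\eps\qquad(r\geq0).
\]
\end{lemma}

\begin{proof}
Choose a self-adjoint unitary $Q\in\bM_4$ that anticommutes with $R$. The Jordan--Wigner operators $c_j=R^{\otimes(j-1)}\otimes Q$ are pairwise anticommuting self-adjoint unitaries, and $R\sigma(c_j)=c_{j+1}$. Fix $m\geq2$ with $\sqrt{2/m}\leq\eps/2$. For $\tau\in[0,1]$, put
\[
c(\tau)=m^{-1/2}\big(\cos(\pi\tau/2)c_1+c_2+\cdots+c_m+\sin(\pi\tau/2)c_{m+1}\big),
\]
and let $c=c(0)\in\bM_4^{\otimes m}$. These are self-adjoint unitaries of trace zero, so they have determinant one. Moreover, $c(1)=R\sigma(c)$ and $\|c(\tau)-c\|\leq\eps/2$.

Choose a path $(R_\tau)$ in $\mathrm{SU}(4)$ from $1$ to $R$, and set
\[
z_{n+\tau}=R^{\otimes n}\otimes R_\tau\qquad(0\leq n<m,\ \tau\in[0,1]).
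\]
The path $y_0(\tau)=c(\tau)(R^{\otimes m}\otimes R_\tau)$ in $\mathrm{SU}(4^{m+1})$ runs from $d=cR^{\otimes m}$ to $\sigma(d)$. Choose a path $(d_\mu)_{\mu\in[0,1]}$ in $\mathrm{SU}(4^m)$ from $d$ to $1$. Since $\mathrm{SU}(4^{m+1})$ is simply connected, $y_0$ extends to a continuous family of unitaries $y_\mu(\tau)\in\bM_4^{\otimes(m+1)}$ on $[0,1]^2$ with
\[
y_\mu(0)=d_\mu,\qquad y_\mu(1)=\sigma(d_\mu),\qquad y_1(\tau)=1.
\]
Take $l\in\bN$ such that $\|y_\mu(\tau)-y_{\mu'}(\tau)\|\leq\eps/2$ whenever $|\mu-\mu'|\leq1/l$. For $r=m+n+\tau$, with $n\geq0$ an integer and $\tau\in[0,1]$, define
\[
z_r=c\,\sigma^n\big(y_{\mu(r)}(\tau)\big),\qquad\text{where }\mu(r)=\min\{1,(r-m)/l\}.
\]
The boundary conditions show that the definitions agree at the integers. The path lies in the required subalgebras, and $z_r=c$ for $r\geq N:=m+l$.

For $r\leq m-1$, we have $z_{r+1}=R\sigma(z_r)$. For $r=m-1+\tau$, we have $R\sigma(z_r)=c(\tau)y_0(\tau)$, while $z_{r+1}=c\,y_{\tau/l}(\tau)$. Finally, for $r=m+n+\tau$, we have
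\[
R\sigma(z_r)=c(1)\sigma^{n+1}\big(y_{\mu(r)}(\tau)\big)\qquad\text{and}\qquad z_{r+1}=c\,\sigma^{n+1}\big(y_{\mu(r+1)}(\tau)\big).
\]
In each case, the difference has norm at most $\eps$.
\end{proof}

Next, we construct the operators that will replace the parameter $r$. For a $G$-correspondence $L$ over $\A$, let $\K_j\subset\T_L$ be the closed span of $s(L^{\otimes j})s(L^{\otimes j})^*$.

\begin{lemma}\label{l:chain}
Let $N\geq0$ and $\delta>0$, and let $S\subset\A$, $S'\subset L$ and $K\subset G$ be compact. Put $e_0=1$. Then, there are positive contractions $e_j\in\K_j$ for $1\leq j\leq N$ such that
\[
[e_j,a],\qquad\gamma_g(e_j)-e_j,\qquad e_js(y)-s(y)e_{j-1},\qquad e_{j-1}e_j-e_j
\]
all have norm less than $\delta$ whenever $a\in S$, $g\in K$ and $y\in S'$.
\end{lemma}

\begin{proof}
We begin with an estimate. For $x_1,\ldots,x_q,x_1',\ldots,x_q'\in L$, let $P$ and $P'$ be the square roots of the Gram matrices $[\langle x_i,x_j\rangle]$ and $[\langle x'_i,x'_j\rangle]$ in $\bM_q(\A)$. For $e\in\widetilde{\T_L}$, the $\rC^*$-identity gives $\|\sum_is(x_i)es(x'_i)^*\|=\|P(1_q\otimes e)P'\|$. Comparing with the case $e=1$, we see that every contraction $e$ satisfies
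\begin{equation}\label{eq:gram}
\Big\|\sum_is(x_i)\,e\,s(x'_i)^*\Big\|\leq\Big\|\sum_i\theta_{x_i,x'_i}\Big\|+\|P\|\,\|[1_q\otimes e,P']\|.
\end{equation}

We now argue by induction on $N$, the case $N=0$ being vacuous. Assume the lemma for $N$ and all choices of data. Choose a contraction $f=\sum_{i=1}^p\theta_{y_i,y_i}$ such that $[f,\varphi_L(a)]$, $\alpha_g(f)-f$ and $fy-y$ have norm less than $\delta/2$ for $a\in S$, $g\in K$ and $y\in S'$. The map $\Lambda(x)=\sum_is(y_i)xs(y_i)^*$ is a completely positive contraction. With $f$ fixed, take $e_1,\ldots,e_N$ for larger compact sets and a smaller tolerance $\delta'$, as specified below, and put $e_{N+1}=\Lambda(e_N)\in\K_{N+1}$.

We have
\[
[a,e_{N+1}]=\sum_i\big(s(ay_i)e_Ns(y_i)^*-s(y_i)e_Ns(a^*y_i)^*\big).
\]
Also, $\gamma_g(e_{N+1})-e_{N+1}$ is within $\delta'$ of
\[
\sum_i\big(s(\alpha_g(y_i))e_Ns(\alpha_g(y_i))^*-s(y_i)e_Ns(y_i)^*\big).
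\]
Apply \eqref{eq:gram} to these two sums. The first terms on the right are $\|[\varphi_L(a),f]\|$ and $\|\alpha_g(f)-f\|$. As $a$ and $g$ vary, the matrices $P$ stay bounded and the entries of $P'$ stay in a compact set. We add that set to $S$. The first two conditions then hold for $e_{N+1}$ when $\delta'$ is small.

We also add the elements $\langle y_i,y\rangle$, for $y\in S'$, to $S$. Then
\[
e_{N+1}s(y)=\sum_is(y_i)e_N\langle y_i,y\rangle
\]
is as close to $s(fy)e_N$ as we wish, which gives the third condition. The fourth is trivial if $N=0$. Otherwise, we add $y_1,\ldots,y_p$ to $S'$. Then $e_Ne_{N+1}$ is as close to $\Lambda(e_{N-1}e_N)$ as we wish, and the latter is within $\delta'$ of $e_{N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flip}]
Assume first that $X=0$, and write $L=Y_0$. Let $V_\zeta$, for $\zeta\in\bC^4$, be the generators of $\O_4$. We identify $\bM_4^{\otimes n}$ with a subalgebra of $\O_4$ in the usual way, so that $RV_\zeta=V_{R\zeta}$ and $\sigma(x)V_\zeta=V_\zeta x$. Let $G$ act trivially on $\O_4$. The formulas
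\[
a\mapsto a\otimes1\qquad\text{and}\qquad s(y\otimes\zeta)\mapsto s(y)\otimes V_\zeta
\]
define an equivariant $*$-homomorphism $\T_{L\otimes\bC^4}\to\T_L\otimes\O_4$. It intertwines the gauge action with the gauge action on the first factor. Applying $\bE\otimes\id$ shows that $\A\otimes1$ meets $\K_1\otimes\bM_4$ trivially. Hence, the map is injective by the gauge-invariant uniqueness theorem \cite[Theorem 6.2]{Kat}. We treat it as an inclusion, and note that its range contains each $\K_j\otimes\bM_4^{\otimes j}$.

Fix $\eps>0$, a compact set $K\subset G$, and finite sets of contractions $S\subset\A$ and $S'\subset L$. Take $N$ and $(z_r)$ from Lemma \ref{l:path}, and define unitaries $v_j\in\rC([0,1])\otimes\bM_4^{\otimes j}$ by $v_j(\tau)=z_{j-1}^*z_{j-1+\tau}$. For $e_1,\ldots,e_N$ as in Lemma \ref{l:chain}, functional calculus gives unitaries
\[
u=v_1(e_1)v_2(e_2)\cdots v_N(e_N)\qquad\text{and}\qquad u'=v_1(e_0)v_2(e_1)\cdots v_N(e_{N-1})
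\]
in $\widetilde{\T_L}\otimes\bM_4^{\otimes N}$. As $v_j(0)=1$, we have $v_j(e_j)-1\in\K_j\otimes\bM_4^{\otimes j}$. Thus, $u$ lies in the unitization of $\T_{L\otimes\bC^4}$, and $u-1$ lies in the closed right ideal generated by the creation operators. In particular, $\bE(u)=1$.

We claim that, if $\delta$ is small enough, then
\begin{equation}\label{eq:shift}
\|u'-(1\otimes R)(\id\otimes\sigma)(u)\|<2\eps.
\end{equation}
Suppose first that the $e_j$ are positive contractions in some unital $\rC^*$-algebra with $e_{j-1}e_j=e_j$. Then they commute, and every point in the joint spectrum of $e_1,\ldots,e_N$ has the form $(1,\ldots,1,\tau,0,\ldots,0)$. If $r$ is the sum of the coordinates, the values of $u$ and $u'$ at this point are $z_r$ and $z_{\min\{r+1,N\}}=z_{r+1}$. So the norm in \eqref{eq:shift} is at most $\eps$. A sequence of counterexamples to the claim with $\delta\to0$ would give such exact relations modulo null sequences, with that norm at least $2\eps$. This proves the claim.

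Approximate the functions $v_j$ by polynomials and decrease $\delta$. We can then ensure that $\|[u,a\otimes1]\|<\eps$ for $a\in S$, that $\|\gamma_g(u)-u\|<\eps$ for $g\in K$, and that
\[
\|u(s(y)\otimes1)-(s(y)\otimes1)u'\|<\eps\qquad(y\in S').
\]
Consequently, for a unit vector $\zeta$, the element $u(s(y)\otimes V_\zeta)$ is within $3\eps$ of
\[
(s(y)\otimes R)(\id\otimes\sigma)(u)(1\otimes V_\zeta)=(s(y)\otimes V_{R\zeta})u.
\]
Thus $\Ad(u)$ approximates $\chi$ on the chosen generators, which settles the case $X=0$.

In general, let $\B=\T_X$, and let $s_1,\ldots,s_4$ be the four representations of $Y_0$ in $\T_{X\oplus Y\oplus Y}$. By \eqref{eq:free}, the closed span $L$ of $\B s_1(Y_0)\B$ is a $G$-correspondence over $\B$, and
\[
t_i(b\,s_1(y)\,b')=b\,s_i(y)\,b'
\]
defines four mutually orthogonal representations of $L$. They induce an equivariant surjection $\T_{L\otimes\bC^4}\to\T_{X\oplus Y\oplus Y}$ that intertwines the flips. Apply the first part over the coefficient algebra $\B$, and take the images of the resulting unitaries. These satisfy $\bE(u)=1$, because $t_i(L)^*$ annihilates the submodule $\F_X$, which contains $\A$.
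\end{proof}

We will use the following special case. If $t$ and $t'$ are orthogonal representations of $Y=Y_0\oplus Y_0$ in a $G$-algebra $\cC$, then the induced maps $\T_Y\to\cC$ are $\approx_G$-equivalent.

\section{The classification theorem}\label{s:class}

In this section, we show that a summand can be added to a correspondence without changing the dynamical system, provided that it is already present in the sequence algebra.

\begin{theorem}\label{t:absorb}
Let $X$ and $Y=Y_0\oplus Y_0$ be $G$-correspondences over $\A$. Suppose that there is a representation $t:Y\to(\T_X)_\infty$ which, inside $(\T_{X\oplus Y})_\infty$, is orthogonal to the canonical representation of $X\oplus Y$. Then, there are cocycle conjugacies $(\Phi_n,w^{(n)}):\T_X\to\T_{X\oplus Y}$ such that $\Phi_n$ converges pointwise to the inclusion and $w^{(n)}_g\to1$ locally uniformly.

If, in addition, $\bE_\infty(t(y)t(y)^*)=0$ for all $y\in Y$, where $\bE_\infty$ is $\bE$ applied termwise, then we can arrange that $\|\bE\circ\Phi_n-\bE\|\to0$.
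\end{theorem}

\begin{proof}
Let $\B=\T_X$ and $\cC=\T_{X\oplus Y}$. Sending the second copy of $Y$ to $t(Y)$ extends the inclusion $\cC\subset\cC_\infty$ to an equivariant $*$-homomorphism
\[
\Theta:\T_{X\oplus Y\oplus Y}\longrightarrow\cC_\infty.
\]
The flip $\chi$ fixes $\B$, and $\Theta(\chi(\cC))\subset\B_\infty$. By Theorem \ref{t:flip}, there is an almost invariant unitary $u$ with $\bE(u)=1$ such that $u^*cu$ is close to $\chi(c)$ for all $c$ in a prescribed finite subset of $\cC$. Hence $\Theta(u)$ almost commutes with prescribed elements of $\B$, and $\Theta(u)^*c\,\Theta(u)$ is close to $\B_\infty$. Lift $\Theta(u)$ to a sequence of unitaries $(u_k)$ and descend. This verifies the hypothesis of Lemma \ref{l:intertwine}.

Under the additional assumption, the Cauchy--Schwarz inequality shows that $\bE_\infty\circ\Theta$ annihilates every product that begins with a creation operator. It therefore annihilates the adjoints too, so $\bE_\infty\circ\Theta=\bE$. It follows that $\bE(u_k)\to1$. Another use of the Cauchy--Schwarz inequality gives
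\[
\|\bE\circ\Ad(u_k)-\bE\|\leq2\big(2\|\bE(u_k)-1\|\big)^{1/2}\longrightarrow0,
\]
so the last assertion of Lemma \ref{l:intertwine} applies.
\end{proof}

\subsection{Correspondences of infinite multiplicity}\label{ss:infinite}

We look for the representation $t$ inside the tensor algebra. Let $\N_X\subset\T_X$ be the closed span of the spaces $s(X^{\otimes n})$ for $n\geq1$. We write $Y\lhd X$ if there is a representation $t:Y\to(\T_X)_\infty$ that is orthogonal to $s(X)$, and for which every $t(y)$ has a representing sequence in $\N_X$. By Lemma \ref{l:model}, it suffices to model each finite part of a countable generating family of $Y$ by sequences in $\N_X$ that satisfy
\begin{equation}\label{eq:escape}
t_{i,k}^*s(x)\longrightarrow0\qquad(x\in X).
\end{equation}

\begin{lemma}\label{l:lhd}
Let $X,Y,Y_1,Y_2,\ldots$ be $G$-correspondences over $\A$.
\begin{enumerate}[{\rm (i)}]
\item If $Y_n\lhd X$ for every $n$, then $\bigoplus_nY_n\lhd X$.
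\item If $Y\lhd X$, then both conclusions of Theorem \ref{t:absorb} hold for the inclusion $\T_X\subset\T_{X\oplus\ell^2(Y)}$.
\item If $X$ has infinite multiplicity and $Y\prec X^+$, then $Y\lhd X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): By the local criterion above, it is enough to treat two summands. Let $(t_{i,k})$ and $(t'_{j,k})$ be the sequences for finite families in $Y_1$ and $Y_2$. By \eqref{eq:escape}, we have $(t'_{j,k})^*b\to0$ uniformly for $b$ in compact subsets of $\N_X$. Replace $(t'_{j,k})$ by a sufficiently sparse subsequence. Then $(t'_{j,k})^*a\gamma_g(t_{i,k})\to0$ uniformly for $(a,g)$ in compact sets. So the two families of sequences together model the union of the given families in $Y_1\oplus Y_2$.

(ii): By (i), we have $\ell^2(Y)\lhd X$. Every $b\in\N_X$ satisfies $\bE(bb^*)=0$, and $b^*s(y)=0$ for $y\in\ell^2(Y)$. Hence, all the hypotheses of Theorem \ref{t:absorb} are met.

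(iii): Let $y_1,\ldots,y_p\in Y$. Their coefficients are approximated by those of vectors $\xi_i\in\ell^2(X^+)$. We may assume that these have only finitely many non-zero components $\xi_{i,m,n}\in X^{\otimes n}$, where $m$ labels the copy of $X^+$. There are equivariant adjointable bimodule isometries $T_l:X\to X$ with mutually orthogonal ranges such that $T_l^*x\to0$ for all $x\in X$. For an injective map $(m,n)\mapsto l(m,n)$, put
\[
t_i=\sum_{m,n}s\big((T_{l(m,n)}\otimes1)\xi_{i,m,n}\big)\in\N_X.
\]
Then $t_i^*a\gamma_g(t_j)=\langle\xi_i,a\alpha_g(\xi_j)\rangle$. By choosing all the values $l(m,n)$ large, we make $t_i^*s(x)$ as small as we wish for finitely many given $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tx:main}]
Recall that $\O_X=\T_X$ and $\O_Y=\T_Y$.

(i)$\Rightarrow$(ii): We have $Y\prec X^+$ and $X\prec Y^+$, as well as $X\cong\ell^2(X)$ and $Y\cong\ell^2(Y)$. So Lemma \ref{l:lhd} provides cocycle conjugacies
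\[
(\Psi_n,v^{(n)}):\T_X\to\T_{X\oplus Y}\qquad\text{and}\qquad(\Psi'_n,v'^{(n)}):\T_Y\to\T_{X\oplus Y}
\]
with all the properties in Theorem \ref{t:absorb}. Put
\[
\Phi_n=(\Psi_n')^{-1}\circ\Psi_n\qquad\text{and}\qquad w^{(n)}_g=(\Psi'_n)^{-1}\big(v^{(n)}_g(v'^{(n)}_g)^*\big).
\]
These are cocycle conjugacies with $w^{(n)}_g\to1$ locally uniformly. For $a\in\A$, we have $\|\Phi_n(a)-a\|=\|\Psi_n(a)-\Psi'_n(a)\|\to0$. Finally,
\[
\|\bE\circ\Phi_n-\bE\|\leq\|\bE-\bE\circ\Psi'_n\|+\|\bE\circ\Psi_n-\bE\|\longrightarrow0.
\]

(ii)$\Rightarrow$(i): The correspondence $\F_Y$ is the separated completion of $\T_Y$ for the inner product $\bE(b^*c)$. Write $\widehat b$ for the image of $b$, and note that its component in $\A$ is $\bE(b)$. Let $\xi_1,\ldots,\xi_p\in X^+$ be finite sums of homogeneous vectors, and put $b_{i,n}=\Phi_n(s(\xi_i))$. By (ii),
\[
\langle\widehat{b_{i,n}},a\alpha_g(\widehat{b_{j,n}})\rangle=\bE\big(b_{i,n}^*a\gamma_g(b_{j,n})\big)\longrightarrow\bE\big(s(\xi_i)^*a\gamma_g(s(\xi_j))\big)=\langle\xi_i,a\alpha_g(\xi_j)\rangle
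\]
locally uniformly. Since $\bE(b_{i,n})\to0$, we may replace $\widehat{b_{i,n}}$ by its component in $Y^+$. Thus $X^+\prec Y^+$. The inverse cocycle conjugacies also satisfy (ii), so $Y^+\prec X^+$.
\end{proof}

\subsection{Purely infinite simple C*-algebras}\label{ss:free}

Here, $G$ is trivial. A unital representation $\rho$ of $\B$ on $H$ makes $H\otimes\B$ a correspondence over $\B$. Its Cuntz--Pimsner algebra was studied by Kumjian \cite{Kum}. We use the following result of Kirchberg \cite[Proposition 1.7]{KP}. On a unital purely infinite simple $\rC^*$-algebra, every nuclear unital completely positive map is a pointwise limit of maps $x\mapsto v^*xv$, where $v$ is an isometry in the algebra.

\begin{proof}[Proof of Theorem \ref{tx:free}]
Let $Y=\ell^2(H)\otimes\B$, and let $(\eta_i)$ be an orthonormal basis of $\ell^2(H)$. Fix $p\in\bN$, $\eps>0$, and finite sets $S\subset\B$ and $S'\subset H$. We claim that there are $t_1,\ldots,t_p\in\B$ with
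\[
\|t_i^*bt_j-\langle\eta_i,b\eta_j\rangle1\|<\eps\quad(b\in S)\qquad\text{and}\qquad\|\rho(t_i)^*\zeta\|<\eps\quad(\zeta\in S').
\]
Choose $m$ with $m\eps^2>\sum_{\zeta\in S'}\|\zeta\|^2$. Let $\psi:\B\to\bM_{pm}$ be the direct sum of $m$ copies of the map $b\mapsto[\langle\eta_i,b\eta_j\rangle]_{i,j\leq p}$. Apply Kirchberg's result to the map $[b_{ij}]\mapsto\psi(b_{11})\otimes1$ on $\bM_{pm}(\B)$. The first row of a suitable isometry $v$ consists of $m$ tuples, each of which satisfies the first inequality. This row is a contraction, so the sum of $\|\rho(t)^*\zeta\|^2$ over its entries $t$ is at most $\|\zeta\|^2$. Hence, one of the tuples also satisfies the second inequality.

By the claim and Lemma \ref{l:model}, there is a representation $t:Y\to\B_\infty$ for which the sequences representing $t(\eta_i\otimes1)$ satisfy $\rho(t_{i,k})^*\to0$ strongly. Let $X$ be either $0$ or $H\otimes\B$. Since $t_{i,k}^*s(\zeta\otimes b)=s(\rho(t_{i,k})^*\zeta\otimes b)$, the representation $t$ is orthogonal to $s(X\oplus Y)$. Theorem \ref{t:absorb}, applied to both choices of $X$, gives
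\[
\B\cong\T_Y\cong\T_{(H\otimes\B)\oplus Y}\cong\T_{H\otimes\B}.
\]
The last algebra is $\O_{H\otimes\B}$, because $\rho(\B)$ contains no non-zero compact operator. When $\rho$ is an infinite multiple of the GNS representation of $\phi$, it is the stated reduced free product \cite[Theorem 2.3]{Shl}.
\end{proof}

\section{Quasi-free actions and the full Hao--Ng isomorphism}\label{s:qf}

From now on, $\A=\bC$ and $U$ is a unitary representation of $G$ on a separable infinite-dimensional Hilbert space $H$. We write $\D=\T_H=\O_H\cong\O_\infty$ and $\F(U)=1_G\oplus U^+$. The vacuum vector is $\Omega\in\F_H$, and the vacuum state is $\omega$.

\subsection{The invariant}\label{ss:invariant}

Let $\varphi:\rC^*(G)\to M(\K(H)\otimes\rC^*(G))$ be the integrated form of $g\mapsto U_g\otimes g$. For a unitary representation $W$ on $H_W$, the operator $(U\otimes W)(a)=(\id\otimes W)(\varphi(a))$ is a multiplier of $\K(H)\otimes\bB(H_W)$. Therefore,
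\[
\J(U,W)=\{a\in\rC^*(G):(U\otimes W)(a)\in\K(H)\otimes\bB(H_W)\}
\]
is a closed ideal, and $\J_U=\J(U,\F(U))$.

Fix finite rank projections $p_k$ that increase to the identity on $H$, and put $q_k=(1-p_k)\otimes1$. Then $a\in\J(U,W)$ exactly when $\|(\id\otimes W)(q_k\varphi(a))\|\to0$. It follows that $\J(U,W)\subset\J(U,W')$ whenever $W'\prec W$. It also follows that
\begin{equation}\label{eq:faithful}
\J(U,W)=\varphi^{-1}(\K(H)\otimes\rC^*(G))\qquad\text{if $W$ is faithful on $\rC^*(G)$}.
\end{equation}
Let $\I(U)$ be the class of unitary representations that vanish on $\J_U$. We call $U$ \emph{saturated} if $U\in\I(U)$.

\begin{lemma}\label{l:tensor}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item If $\pi\in\I(U)$, then $\pi\otimes W$ vanishes on $\J(U,\F(U)\otimes W)$ for every $W$.
\item If $\pi\in\I(U)$ and $W\prec\F(U)$, then $\pi\otimes W\in\I(U)$. In particular, $\I(U)$ is closed under tensor products.
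\item If $U$ is saturated, then $\J_U=\ker U^+$.
\item If $1_G\in\I(U)$, or if $U$ has no irreducible subrepresentation of finite multiplicity, then $U$ is saturated.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $\psi$ be a matrix coefficient of $W$. Pointwise multiplication by $\psi$ is a bounded map on $\rC^*(G)$. For any representation $V$, the corresponding slice of $(V\otimes W)(a)$ is $V(\psi a)$. Let $a\in\J(U,\F(U)\otimes W)$. Taking $V=U^+$ shows that $\psi a\in\J_U$. Taking $V=\pi$ then shows that every slice of $(\pi\otimes W)(a)$ vanishes.

(ii): We have $\F(U)\otimes W\prec\F(U)$, so $\J_U\subset\J(U,\F(U)\otimes W)$ and (i) applies. Since $\ker U^+\subset\J_U$, every member of $\I(U)$ is weakly contained in $\F(U)$.

(iii): By (ii), $U^+=U\otimes\F(U)$ vanishes on $\J_U$.

(iv): The first case follows from (ii). For the second, note that $U(\J_U)$ is an ideal of $U(\rC^*(G))$ consisting of compact operators. If it is non-zero, then its essential subspace is a sum of irreducible subrepresentations that have finite multiplicity in $U$.
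\end{proof}

We call a bounded sequence $(\xi_k)$ in $H\otimes H_W$ \emph{escaping} if $(p\otimes1)\xi_k\to0$ for every finite rank projection $p$. In that case, $(U\otimes W)(a)\xi_k\to0$ for all $a\in\J(U,W)$. We need a converse in the spirit of Glimm's lemma.

\begin{lemma}\label{l:glimm}
Let $W=\bigoplus_nW_n$. Let $\Sigma$ be the set of weak-$*$ limits of the vector states on $\rC^*(G)$ given by escaping sequences of unit vectors, each term of which lies in a single summand $H\otimes H_{W_n}$. Then, every state that vanishes on $\J(U,W)$ lies in the weak-$*$ closed convex hull of $\Sigma$.
\end{lemma}

\begin{proof}
Let $\phi$ be such a state. It extends to a state on the corona algebra of $\K(H)\otimes\bB(H_W)$. For self-adjoint $a\in\rC^*(G)$, put $x=(U\otimes W)(a)+\|a\|\geq0$. As $x$ and $q_kxq_k$ have the same image in the corona algebra, we have $\phi(a)+\|a\|\leq\|q_kxq_k\|$. The operator $q_kxq_k$ is block diagonal. So there is a unit vector $\xi_k=q_k\xi_k$ in a single summand with $\langle\xi_k,(U\otimes W)(a)\xi_k\rangle\geq\phi(a)-1/k$. Passing to a subsequence gives $\psi\in\Sigma$ with $\psi(a)\geq\phi(a)$. The Hahn--Banach theorem completes the proof.
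\end{proof}

Fix a free ultrafilter on $\bN$. The limit of $\omega(x_k)$ along it defines an invariant state $\omega_\infty$ on $\rF(\D)$. On the GNS space, $G$ acts by a representation $1_G\oplus\kappa$, where the first summand is spanned by the cyclic vector.

\begin{lemma}\label{l:vacuum}
The representation $\kappa$ belongs to $\I(U)$.
\end{lemma}

\begin{proof}
Let $(x_k)$ represent an element $x\in\rF(\D)$ with $\omega_\infty(x)=0$, and let $\widehat x$ be its image in the GNS space. Put $\zeta_k=x_k\Omega-\omega(x_k)\Omega\in H\otimes\F_H$. For $\xi\in H$, we have $s(\xi)^*\zeta_k=[s(\xi)^*,x_k]\Omega\to0$, so $(\zeta_k)$ is escaping. The functions
\[
g\mapsto\langle\zeta_k,U^+_g\zeta_k\rangle=\omega(x_k^*\gamma_g(x_k))-|\omega(x_k)|^2
\]
are uniformly bounded and equicontinuous. Along the ultrafilter, they therefore converge locally uniformly to $g\mapsto\langle\widehat x,\kappa_g\widehat x\rangle$. Hence, $\langle\widehat x,\kappa(a)\widehat x\rangle=\lim\langle\zeta_k,U^+(a)\zeta_k\rangle=0$ for $a\in\J_U$.
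\end{proof}

We can now describe $\I(U)$ intrinsically. We say that a unital $G$-algebra \emph{contains} a unitary representation $\pi$ if the $G$-correspondence $H_\pi$ has a representation in it.

\begin{proposition}\label{p:invariant}
For a unitary representation $\pi$ on a separable Hilbert space, the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $\pi\in\I(U)$.
\item $H_\pi\lhd H$.
\item $\rF(\D)$ contains $\ell^2(\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii): By Lemma \ref{l:lhd} (i), we may assume that $\pi$ has a cyclic unit vector. Let $\phi$ be the corresponding positive definite function, and fix a symmetric compact set $K\subset G$ and $\eps>0$. On the states of $\rC^*(G)$, weak-$*$ convergence is the same as locally uniform convergence on $G$ \cite[Theorem 13.5.2]{Dix}. Apply Lemma \ref{l:glimm} with $W_n=U^{\otimes n}$ for $n\geq0$. We obtain convex coefficients $\nu_1,\ldots,\nu_m$ and $m$ escaping sequences of homogeneous unit vectors such that
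\[
\Big|\phi(g)-\sum_i\nu_i\langle\xi_i,U_g^+\xi_i\rangle\Big|<\eps\qquad(g\in K)
\]
whenever each $\xi_i$ is a sufficiently late term of the $i$-th sequence.

The creation operators of a homogeneous escaping sequence satisfy \eqref{eq:escape}. So we can choose $\xi_1,\ldots,\xi_m$ successively such that $\|s(\xi_j)^*\gamma_g(s(\xi_i))\|<\eps/m$ for $i<j$ and $g\in K$. As $K$ is symmetric, the same holds for $i>j$. The element $t=\sum_i\nu_i^{1/2}s(\xi_i)\in\N_H$ then satisfies $\|t^*\gamma_g(t)-\phi(g)1\|<2\eps$ on $K$. By the same choice, $t^*s(x)$ can be made as small as we wish for finitely many given $x\in H$. Thus, the cyclic vector is modelled by a sequence that satisfies \eqref{eq:escape}.

(ii)$\Rightarrow$(iii): Let $E=\ell^2(H_\pi)$. We first work in $\T=\T_{H\oplus E}$. For $f\in\K(H)$ and $x\in\T$, let $f\boxtimes x$ be the image of $f\otimes x$ under the $*$-homomorphism
\[
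\K(H)\otimes\T\to\T,\qquad\theta_{\xi,\xi'}\otimes x\mapsto s(\xi)xs(\xi')^*.
\]
Let $0<r<1$, let $f\in\K(H)$ be a positive contraction, and put $\Delta=(1-r^2f^2\boxtimes1)^{1/2}$. For $\eta\in E$, the equation
\[
t_f(\eta)=s(\eta)\Delta+rf\boxtimes t_f(\eta)
\]
has a unique solution, given by a geometric series that resembles Popescu's Poisson kernel. Since $s(\eta)^*(f\boxtimes x)=0$, the element $x=t_f(\eta)^*t_f(\eta')$ satisfies $x=\langle\eta,\eta'\rangle\Delta^2+r^2f^2\boxtimes x$. The unique solution of this equation is $x=\langle\eta,\eta'\rangle1$. For $\xi\in H$, we also have
\begin{align*}
t_f(\eta)s(\xi)&=s(\eta)s\big((1-r^2f^2)^{1/2}\xi\big)+r\,s(f\xi)t_f(\eta),\\
s(\xi)^*t_f(\eta)&=r\,t_f(\eta)s(f\xi)^*.
\end{align*}
Finally, $\gamma_g(t_f(\eta))=t_{U_gfU_g^*}(\alpha_g(\eta))$, and the map $f\mapsto t_f(\eta)$ is uniformly continuous for fixed $r$.

Choose $r$ close to $1$, and then take $f$ far along an asymptotically invariant approximate unit for $\K(H)$. The map $t_f$ preserves inner products, is almost equivariant, and its values almost commute with prescribed elements of $\D$. Since $E\lhd H$, the inclusion $\D\subset\D_\infty$ extends to an equivariant $*$-homomorphism $\T\to\D_\infty$. Apply this map and descend. As the tolerances shrink, we obtain central sequences in $\D$ that model an orthonormal basis of $E$, and Lemma \ref{l:model} gives (iii).

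(iii)$\Rightarrow$(i): Passing to the GNS space of $\omega_\infty$ embeds $\ell^2(\pi)$ in $1_G\oplus\kappa$. By Lemma \ref{l:vacuum}, every element of $\J_U$ acts on this space with rank at most one. It must therefore vanish in $\ell^2(\pi)$.
\end{proof}

\subsection{Self-absorption and classification}\label{ss:ssa}

We now identify saturation with strong self-absorption.

\begin{theorem}\label{t:ssa}
The action $\gamma^U$ is strongly self-absorbing if and only if $U$ is saturated. In that case, a separable unital $G$-algebra $(\B,\beta)$ satisfies $\beta\simeq\beta\otimes\gamma^U$ if and only if $\rF(\B)$ contains $U$.
\end{theorem}

\begin{proof}
Suppose that $U$ is saturated. By Proposition \ref{p:invariant}, there is a unital equivariant $*$-homomorphism $\D\to\rF(\D)$. It remains to compare the two factor embeddings.

Let $E=H\oplus H$, and let $s_1,s_2,s_3$ be the three representations of $E$ in $\cC=\T_{E\oplus E\oplus E}$. The linear isometry $\K(E)\to\cC$ given by $\theta_{\xi,\eta}\mapsto s_2(\xi)s_1(\eta)^*$ is equivariant. Applying it to an asymptotically invariant approximate unit gives an invariant contraction $v\in\cC_\infty$. With $q=(1-v^*v)^{1/2}$, we have $qs_1(\xi)=0$ and $v^*s_1(\xi)=0$ for all $\xi\in E$. Hence,
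\[
t(\xi)=s_2(\xi)\otimes q+s_3(\xi)\otimes v
\]
defines a representation of $E$ in $(\cC\otimes\cC)_\infty$ that is orthogonal to both $s_1\otimes1$ and $1\otimes s_1$. Apply Theorem \ref{t:flip} to these two orthogonal pairs and descend. We find that the maps $\T_E\to\cC\otimes\cC$ induced by $s_1\otimes1$ and $1\otimes s_1$ are $\approx_G$-equivalent.

Regard $\D$ as a subalgebra of $\cC$ through the first copy of $H$. Since $H^{\oplus5}\lhd H$, the inclusion $\D\subset\D_\infty$ extends equivariantly to $\cC$. By nuclearity of $\cC$, the inclusion $\D\otimes\D\subset(\D\otimes\D)_\infty$ then extends equivariantly to $\cC\otimes\cC$. Descending once more shows that the two factor embeddings of $\D$ are $\approx_G$-equivalent.

Conversely, suppose that $\gamma^U$ is strongly self-absorbing. By Lemma \ref{l:tensor} (iv), we may assume that $1_G\notin\I(U)$. Then no member of $\I(U)$ has almost invariant vectors. Compose $\omega_\infty$ with a unital equivariant $*$-homomorphism $\D\to\rF(\D)$ to get an invariant state $\omega_1$ on $\D$. Let $\omega_2$ be its composition with the automorphism $s(\xi)\mapsto-s(\xi)$. On both GNS spaces, $G$ acts by $1_G\oplus\kappa_1$ for some subrepresentation $\kappa_1$ of $\kappa$. For the state $\omega_1\otimes\omega_2$, the orthogonal complement of the cyclic vector carries the representation
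\[
\kappa_1\oplus\kappa_1\oplus(\kappa_1\otimes\kappa_1),
\]
which belongs to $\I(U)$ by Lemmas \ref{l:tensor} and \ref{l:vacuum}. So asymptotically invariant unitaries in $\D\otimes\D$ asymptotically fix the cyclic vector up to scalars, and hence asymptotically preserve $\omega_1\otimes\omega_2$. As the factor embeddings are $\approx_G$-equivalent, we get $\omega_1=\omega_2$. Thus $\omega_1(s(\xi))=0$ for all $\xi\in H$. It follows that $U$ embeds in $\kappa_1$, so $U\in\I(U)$.

The last assertion is an instance of Szab\'o's McDuff-type theorem \cite{SzSSA}, and we recall the argument. If $\rF(\B)$ contains $U$, we get a unital equivariant $*$-homomorphism $\Theta:\D\to\rF(\B)$. Then $x\otimes y\mapsto\Theta(x)\otimes y$ maps $\D\otimes\D$ into the commutant of $\B\otimes1$ in $(\B\otimes\D)_\infty$. The images of the unitaries that relate the two factor embeddings verify the hypothesis of Lemma \ref{l:intertwine} for $\B\otimes1\subset\B\otimes\D$, after descending. For the converse, note that $\rF(\D)$ embeds unitally and equivariantly in $\rF(\B\otimes\D)$.
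\end{proof}

\begin{proof}[Proof of Theorem \ref{tx:qf}]
By Proposition \ref{p:invariant}, the $G$-algebra $\rF(\D)$ determines the separable members of $\I(U)$, and hence determines $\J_U$. This proves (i). Statement (ii) follows from Theorem \ref{t:ssa} and Lemma \ref{l:tensor}.

For (iii), suppose that $U$ and $V$ are saturated and $\J_U=\J_V$. Then $U\oplus V$ belongs to both $\I(U)$ and $\I(V)$. By Proposition \ref{p:invariant} and Lemma \ref{l:lhd} (ii),
\[
\gamma^U\simeq\gamma^{U\oplus\ell^2(U\oplus V)}\simeq\gamma^{V\oplus\ell^2(U\oplus V)}\simeq\gamma^V,
\]
where the two middle representations are unitarily equivalent. Each ideal $\J_U$ with $U$ saturated is proper, and has the stated property by Lemma \ref{l:tensor} (ii). Conversely, let $\J$ be a proper ideal with that property. Choose $U$ of infinite multiplicity with kernel $\J$. Then $U$ is saturated, and $\J_U=\ker U^+=\J$.
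\end{proof}

\subsection{The full Hao--Ng isomorphism}\label{ss:HN}

We use the reduction from the proof of \cite[Theorem A]{DT}. The correspondence $H\rtimes G$ is $H\otimes\rC^*(G)$ with left action $\varphi$, and $\O_H\rtimes G=\T_{H\rtimes G}$ by \cite[Theorem 3.1]{BKQR}. Hence, the canonical surjection $\O_H\rtimes G\to\O_{H\rtimes G}$ is injective if and only if
\[
J_{H\rtimes G}=\varphi^{-1}(\K(H)\otimes\rC^*(G))\cap(\ker\varphi)^\perp=0.
\]

\begin{proof}[Proof of Theorem \ref{tx:HN}]
Let $W$ be a faithful representation of $\rC^*(G)$ of infinite multiplicity. Suppose that $U$ is saturated. The representation $\F(U)\otimes W$ is also faithful. So, by \eqref{eq:faithful} and Lemma \ref{l:tensor} (i), the representation $U\otimes W$ vanishes on $\varphi^{-1}(\K(H)\otimes\rC^*(G))$. This ideal is therefore contained in $\ker\varphi$, and $J_{H\rtimes G}=0$. In view of Theorem \ref{t:ssa}, this proves the first assertion.

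Next, we show for arbitrary $U$ that
\begin{equation}\label{eq:Z}
\gamma^U\simeq\gamma^U\otimes\id_\Z\quad\Longleftrightarrow\quad1_G\in\I(U).
\end{equation}
If $1_G\in\I(U)$, then $\rF(\D)$ contains $\ell^2(1_G)$. Theorem \ref{t:ssa}, applied to this saturated representation, shows that $\gamma^U$ absorbs the trivial action on $\O_\infty\cong\O_\infty\otimes\Z$. If $1_G\notin\I(U)$, then $\kappa$ has no non-zero invariant vector. So $\omega_\infty$ is a character on the fixed point algebra of $\rF(\D)$, which therefore contains no unital copy of $\Z$. This proves \eqref{eq:Z}.

We know that $1_G\in\I(U)$ implies (ii), and that (ii) implies (i). It remains to show that (i) implies $1_G\in\I(U)$ under the additional assumptions. We have $W\prec U\otimes\ol U\otimes W\prec U\otimes W$, so $\varphi$ is injective. Thus (i) says that $\J(U,W)=0$. Apply Lemma \ref{l:glimm} to the state $1_G$, with $W$ as the only summand. As $W$ has infinite multiplicity, the set $\Sigma$ is convex, and it is closed by a diagonal argument. So there is an escaping sequence $(\xi_k)$ of almost invariant unit vectors for $U\otimes W$.

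Let $\rho_k$ be the density operator on $H$ of the state $x\mapsto\langle\xi_k,(x\otimes1)\xi_k\rangle$. Regard $\rho_k^{1/2}$ as a unit vector in $H\otimes\ol H$. The Powers--St\o rmer inequality gives
\[
\|U_g\rho_k^{1/2}U_g^*-\rho_k^{1/2}\|_2^2\leq\|U_g\rho_kU_g^*-\rho_k\|_1\leq2\|(U_g\otimes W_g)\xi_k-\xi_k\|.
\]
Moreover, $\|p\rho_k^{1/2}\|_2=\|(p\otimes1)\xi_k\|\to0$ for every finite rank projection $p$. Since $\ol U\cong U$, we obtain an escaping sequence of almost invariant unit vectors in $H\otimes H\subset H\otimes\F_H$. Hence, $1_G$ vanishes on $\J_U$.
\end{proof}

We conclude by computing the invariant in several cases. Below, $\lambda$ denotes the left regular representation.

\begin{example}\label{e:amenable}
If $\lambda\prec\F(U)$, then $\lambda\in\I(U)$. Indeed, we then have $\J_U\subset\J(U,\lambda)$. For $\psi\in L^2(G)$ and an orthonormal sequence $(\eta_k)$ in $H$, the vectors $h\mapsto\psi(h)U_h\eta_k$ form an escaping sequence in $H\otimes L^2(G)$. Each of them has the coefficient $g\mapsto\langle\psi,\lambda_g\psi\rangle$. So $\lambda$ vanishes on $\J(U,\lambda)$.

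Now let $G$ be countable and discrete, and let $U$ be injective on $G$. If $\phi$ is a faithful normal state on $\bB(H)$, then $2^{-n}(1+\phi(U_g))^n\to0$ for $g\neq e$. Hence $\lambda\prec\F(U)$. When $G$ is amenable, this forces $\J_U=0$. By Theorem \ref{tx:qf}, all faithful quasi-free actions of $G$ on $\O_\infty$ are then cocycle conjugate, which recovers the result of Gabe and Szab\'o \cite{GS}.
\end{example}

\begin{example}\label{e:nonamenable}
For every $G$, the representation $\ell^2(\lambda)$ is saturated, with invariant $\ker\lambda$. Its quasi-free action is thus strongly self-absorbing. By Theorem \ref{t:ssa}, an action on a separable unital $\rC^*$-algebra $\B$ absorbs it tensorially exactly when $\rF(\B)$ contains $\ell^2(\lambda)$. This is the isometric shift-absorption condition of \cite{GS}.

Let $G$ be countable and non-amenable. By \eqref{eq:Z}, this action does not absorb $\id_\Z$, while the one associated with $\ell^2(1_G\oplus\lambda)$ does. So the uniqueness in Example \ref{e:amenable} characterizes amenability. For $G=\bF_2$, the kernels of the quotient maps $\rC^*(\bF_2)\to\rC^*_{\ell^p}(\bF_2)$, for $2\leq p<\infty$, are distinct \cite{Oka}, and they satisfy the condition in Theorem \ref{tx:qf} (iii). They give a continuum of strongly self-absorbing quasi-free actions that are pairwise not cocycle conjugate.

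For the representation $U=1_G\oplus\lambda$ of Dor-On and Thompson, Fell's absorption principle gives $\ker\lambda\subset\J_U$, and Example \ref{e:amenable} gives the reverse inclusion. So $U$ is not saturated, and Theorem \ref{tx:HN} recovers their counterexample.
\end{example}

\begin{example}\label{e:flows}
Let $G=\bR$ and $U_t=e^{ith}$, where the self-adjoint operator $h$ has no eigenvalue of finite multiplicity. Then $\J_U\subset\rC_0(\bR)$ consists of the functions that vanish on the closed additive semigroup generated by the spectrum of $h$. This semigroup is therefore a complete cocycle conjugacy invariant for such quasi-free flows on $\O_\infty$, and every non-empty closed subsemigroup of $\bR$ occurs. By \eqref{eq:Z}, the flow absorbs $\id_\Z$ exactly when the semigroup contains $0$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKQR} E.~B\'edos, S.~Kaliszewski, J.~Quigg and D.~Robertson, \emph{A new look at crossed product correspondences and associated $\rC^*$-algebras}, J. Math. Anal. Appl. \textbf{426} (2015).

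\bibitem{Bek} M.~E.~B. Bekka, \emph{Amenable unitary representations of locally compact groups}, Invent. Math. \textbf{100} (1990).

\bibitem{BKR} O.~Bratteli, A.~Kishimoto and D.~W. Robinson, \emph{Rohlin flows on the Cuntz algebra $\O_\infty$}, J. Funct. Anal. \textbf{248} (2007).

\bibitem{BKRS} O.~Bratteli, A.~Kishimoto, M.~R\o rdam and E.~St\o rmer, \emph{The crossed product of a UHF algebra by a shift}, Ergodic Theory Dynam. Systems \textbf{13} (1993).

\bibitem{Dix} J.~Dixmier, \emph{$\rC^*$-algebras}, North-Holland, 1977.

\bibitem{DT} A.~Dor-On and I.~Thompson, \emph{Obstructions to the full Hao--Ng isomorphism}, arXiv:2608.31050.

\bibitem{ERS} S.~Eilers, E.~Ruiz and A.~P.~W. S\o rensen, \emph{Amplified graph $\rC^*$-algebras}, M\"unster J. Math. \textbf{5} (2012).

\bibitem{GS} J.~Gabe and G.~Szab\'o, \emph{The dynamical Kirchberg--Phillips theorem}, Acta Math. \textbf{232} (2024).

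\bibitem{GI} P.~Goldstein and M.~Izumi, \emph{Quasi-free actions of finite groups on the Cuntz algebra $\O_\infty$}, Tohoku Math. J. \textbf{63} (2011).

\bibitem{HN} G.~Hao and C.-K. Ng, \emph{Crossed products of $\rC^*$-correspondences by amenable group actions}, J. Math. Anal. Appl. \textbf{345} (2008).

\bibitem{HK} H.~Harnisch and E.~Kirchberg, \emph{The inverse problem for primitive ideal spaces}, preprint, 2005.

\bibitem{Izu} M.~Izumi, \emph{Group actions on operator algebras}, Proceedings of the International Congress of Mathematicians, Vol.~III, 2010.

\bibitem{Kas} G.~G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988).

\bibitem{KatInf} T.~Katsura, \emph{On crossed products of the Cuntz algebra $\O_\infty$ by quasi-free actions of abelian groups}, Operator algebras and mathematical physics, Theta, 2003.

\bibitem{Kat} T.~Katsura, \emph{On $\rC^*$-algebras associated with $\rC^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004).

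\bibitem{KP} E.~Kirchberg and N.~C. Phillips, \emph{Embedding of exact $\rC^*$-algebras in the Cuntz algebra $\O_2$}, J. Reine Angew. Math. \textbf{525} (2000).

\bibitem{Kum} A.~Kumjian, \emph{On certain Cuntz--Pimsner algebras}, Pacific J. Math. \textbf{217} (2004).

\bibitem{LP} H.~Lin and N.~C. Phillips, \emph{Approximate unitary equivalence of homomorphisms from $\O_\infty$}, J. Reine Angew. Math. \textbf{464} (1995).

\bibitem{MS} M.~Mukohara and Y.~Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz--Pimsner algebras}, arXiv:2605.21128.

\bibitem{Oka} R.~Okayasu, \emph{Free group $\rC^*$-algebras associated with $\ell_p$}, Internat. J. Math. \textbf{25} (2014).

\bibitem{Oza} N.~Ozawa, \emph{Proximality and selflessness for group $\rC^*$-algebras}, preprint, 2025.

\bibitem{Pim} M.~V. Pimsner, \emph{A class of $\rC^*$-algebras generalizing both Cuntz--Krieger algebras and crossed products by $\mathbb{Z}$}, Fields Inst. Commun. \textbf{12} (1997).

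\bibitem{Ror} M.~R\o rdam, \emph{Classification of inductive limits of Cuntz algebras}, J. Reine Angew. Math. \textbf{440} (1993).

\bibitem{Shl} D.~Shlyakhtenko, \emph{Some applications of freeness with amalgamation}, J. Reine Angew. Math. \textbf{500} (1998).

\bibitem{SzSSA} G.~Szab\'o, \emph{Strongly self-absorbing $\rC^*$-dynamical systems}, Trans. Amer. Math. Soc. \textbf{370} (2018).

\bibitem{SzFlow} G.~Szab\'o, \emph{The classification of Rokhlin flows on $\rC^*$-algebras}, Comm. Math. Phys. \textbf{382} (2021).

\bibitem{SzCat} G.~Szab\'o, \emph{On a categorical framework for classifying $\rC^*$-dynamics up to cocycle conjugacy}, J. Funct. Anal. \textbf{280} (2021).

\end{thebibliography}

\end{document}
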